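\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Ctwo}{\mathsf{C}^2}
\newcommand{\Spec}{\textsc{Spec}}
\newcommand{\preb}{\mathsf{PREB}}
\newcommand{\reg}{\mathsf{REG}}
\newcommand{\rev}[1]{{#1}^{*}}
\newcommand{\atleast}[1]{({\geq}\,#1)}
\newcommand{\vN}{\bar{N}}
\newcommand{\vX}{\bar{X}}

\title{Average degrees and the spectra of two-variable logic with counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The sizes of the finite models of a sentence form its \emph{spectrum}.
Kopczy\'nski and Tan proved that, for a sentence of two-variable logic with counting,
one can compute a Presburger formula that defines the spectrum.
We give a short, self-contained proof of their theorem.
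It rests on two observations about edge-coloured complete graphs.
First, by a classical recolouring argument, degree requirements that hold on average in
each class of vertices can be made to hold at every vertex.
Second, the resulting arithmetic conditions are linear except for products of class sizes,
and these products can be capped by linear terms.
\end{abstract}

\section{Introduction}
\label{s:intro}

For a first-order sentence $\phi$, let $\Spec(\phi)$ be the set of all $n$
such that $\phi$ has a model with $n$ elements. This set is called the spectrum of $\phi$.
We are concerned with the logic $\Ctwo$, in which only the variables $x$ and $y$ are available,
together with the quantifiers $\exists^k$, read as ``there are at least $k$''.

Kopczy\'nski and Tan~\cite{KT15} showed that the spectra of $\Ctwo$ sentences are
effectively definable in Presburger arithmetic, and therefore semilinear.
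The purpose of this paper is to give a simpler proof.
It covers arbitrary relational vocabularies, produces an existential formula,
and uses no outside result.

\subsection*{Related works}

Scholz~\cite{Scholz52} asked which sets are spectra, and Asser~\cite{Asser55} asked
whether spectra are closed under complement.
For full first-order logic the second question amounts to whether
$\textsc{NE}=\textsc{co-NE}$~\cite{JS74,Fagin74}.
For $\Ctwo$, whose finite satisfiability problem is decidable~\cite{GOR97},
both questions are answered in~\cite{KT15}.

The proof in~\cite{KT15} cuts a model into biregular graphs and regular digraphs,
and describes their possible sizes in several stages: one colour, many colours,
lower bounds on degrees, small classes, and complete graphs.
Parallel edges are removed by swaps, which need enough vertices,
and the classes that are too small are encoded separately.
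Benedikt, Kostylev and Tan~\cite{BKT24} refine this method and extend it to
ultimately periodic counting.
Ribas Ripoll~\cite{Ribas26} uses swaps, with a separate treatment of rare colours,
for connected graphs of bounded degree.

A second line of work starts from Pratt-Hartmann's translation of $\Ctwo$ into
integer programming~\cite{PH05,PH10}.
There, a model is first given additional colours, so that nearby elements look different and
every type that occurs does so either once or very often.
A model is rebuilt from a numerical solution by placing, in turn, the pairs that are counted
from both ends, those counted from one end, and the remaining ``silent'' pairs.
Working with variants of his notions, Benedikt, Lu and Tan~\cite{BLT26} give a simpler proof of
the theorem of~\cite{KT15}, with better size bounds.
Theirs is the most recent simplification that we know of.

Our argument does not sort pairs into kinds, does not add colours to separate elements,
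and never creates a parallel edge or leaves a pair to be filled in later.
A single recolouring step serves for all colours and all class sizes.

That step, Lemma~\ref{l:balance}, is not ours.
It belongs to the theory of almost regular edge colourings, which includes
Baranyai's theorem~\cite{Baranyai75} and Hilton's amalgamation method~\cite{Hilton84}.
Our statement and proof adapt those of Bryant and Maenhaut~\cite{BM08} and
Bryant~\cite{Bryant16} to colours that have a direction.
The passage from sentences to graphs is also standard: it combines Scott's
renaming of subformulas~\cite{Scott62} with a classification of elements by their degrees,
as in~\cite{PH05,KT15}.
What we add is that this recolouring, followed by the cap in Lemma~\ref{l:cap},
replaces all the graph constructions above.
We have not seen it used for $\Ctwo$ before.

\subsection*{Sketch of our proof}

Suppose we want a bipartite graph with $M$ vertices of degree $c$ on the left and
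$N$ vertices of degree $d$ on the right. Its number $e$ of edges must satisfy
\[
e=cM,\qquad e=dN,\qquad e\leq MN .
\]
These conditions are also sufficient, however small $M$ and $N$ are.
Place $e$ edges anywhere.
As long as two vertices on the same side have degrees differing by two or more,
the larger one has a neighbour that the smaller one lacks, and we hand that edge over.
In the end the degrees on each side differ by at most one.
Their averages are the integers $c$ and $d$, so they all equal $c$ and $d$, respectively.

The same works for a complete graph with many edge colours and many classes of vertices,
and such graphs are all we need to describe the models of a $\Ctwo$ sentence.
We get a system of conditions on the number of edges of each colour between each two classes.
Its only nonlinear terms, like $MN$ above, count the available pairs of vertices.
But the degree requirements of two classes of sizes $M$ and $N$ only mention numbers
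of order $M+N$. So $MN$ can be replaced by $\min(MN,L(M+N))$ for a constant $L$,
and this function is definable in Presburger arithmetic.

\subsection*{Outline of the paper}

Section~\ref{s:c2} states the main result, Theorem~\ref{t:main},
and Section~\ref{s:graphs} states its counterpart for graphs, Theorem~\ref{t:graphs}.
We derive the former from the latter in Section~\ref{s:proof-main},
and prove the latter in Section~\ref{s:proof-graphs}.
Section~\ref{s:conclusion} records the many-sorted version and the limits of the method.

\section{The logic $\Ctwo$}
\label{s:c2}

Vocabularies are finite and consist of relation symbols of any positive arity.
The atoms of $\Ctwo$ are the equalities $z_1=z_2$ and the \emph{relational atoms}
$R(z_1,\ldots,z_r)$, where each $z_i$ is $x$ or $y$.
Formulas are built from atoms by Boolean connectives and the quantifiers
$\exists^k x$ and $\exists^k y$, for $k\in\bbN=\{0,1,2,\ldots\}$.
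We write $\forall x$ for $\neg\exists^1 x\,\neg$.
Structures are finite and nonempty.\footnote{To admit the empty structure, evaluate
$\phi$ in it and, if it is a model, add the disjunct $x=0$ to the formula of
Theorem~\ref{t:main}.}
A \emph{Presburger formula} is a first-order formula over $(\bbN,+,\leq,0,1)$.

\begin{theorem}[Kopczy\'nski and Tan]
\label{t:main}
Given a $\Ctwo$ sentence $\phi$, one can compute an existential Presburger formula
$\preb_\phi(x)$ that defines the set $\Spec(\phi)$.
\end{theorem}

By Ginsburg and Spanier~\cite{GS66}, a subset of $\bbN^l$ is Presburger definable
exactly when it is semilinear. For $l=1$ this means that it is a finite union of
progressions $\{a+ip\mid i\in\bbN\}$ with $a,p\in\bbN$.
The following consequence is drawn as in~\cite{KT15}.

\begin{corollary}
A set of positive integers is the spectrum of a $\Ctwo$ sentence if and only if it is
semilinear. In particular, these spectra are closed under complement in the positive integers.
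\end{corollary}

\begin{proof}
Spectra are semilinear by Theorem~\ref{t:main}.
For the progression $\{a+ip\mid i\in\bbN\}$, say in $\Ctwo$ that the universe is partitioned into
$A,B_1,\ldots,B_p$, that $A$ has $a$ elements, and that a binary relation $E_j$ is a
bijection from $B_1$ to $B_j$ for each $j$.
Disjunctions give finite unions.
Finally, Presburger definable sets are closed under complement.
\end{proof}

\section{Regular graphs}
\label{s:graphs}

Let $\Sigma$ be a finite nonempty set of \emph{colours}, in which every $\sigma$ has a
\emph{reverse} $\rev{\sigma}\in\Sigma$ with $\sigma^{**}=\sigma$.
We allow $\rev{\sigma}=\sigma$.
A \emph{$\Sigma$-graph} on a finite set $V$ assigns a colour $\lambda(u,v)$ to every ordered
pair of distinct vertices, in such a way that $\lambda(v,u)=\rev{\lambda(u,v)}$.
The \emph{$\sigma$-degree} of $u$ is
\[
\deg_\sigma(u) \ = \ |\{v\in V\setminus\{u\}\mid \lambda(u,v)=\sigma\}| .
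\]

A \emph{degree matrix} $D$ has an entry $D_{i,\sigma}$ for each $i\in\{1,\ldots,m\}$ and
$\sigma\in\Sigma$. Each entry is a number $d$ or an expression $\atleast{d}$, where $d\in\bbN$.
A $\Sigma$-graph is \emph{$D$-regular of size} $\vN=(N_1,\ldots,N_m)$ if its vertices can be
partitioned into possibly empty classes $V_1,\ldots,V_m$ with $|V_i|=N_i$ so that,
for all $i$, all $\sigma$ and all $u\in V_i$,
\[
\deg_\sigma(u)=d \ \text{ if } D_{i,\sigma}=d,
\qquad\qquad
\deg_\sigma(u)\geq d \ \text{ if } D_{i,\sigma}=\atleast{d}.
\]

\begin{theorem}
\label{t:graphs}
Given $\Sigma$ and $D$, one can compute an existential Presburger formula
$\reg_D(X_1,\ldots,X_m)$ that defines the set of sizes of $D$-regular $\Sigma$-graphs.
\end{theorem}

The proof is in Section~\ref{s:proof-graphs}.

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof-main}

We first remove nested quantifiers.
While $\phi$ contains a quantifier, choose an innermost quantified subformula and a fresh unary
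symbol $P$.
If the subformula is $\exists^k y\,\psi(x,y)$, replace it by $P(x)$.
Otherwise write it as $\exists^k x\,\psi(y,x)$ and replace it by $P(y)$.
In both cases record the definition
\[
P(x)\ \leftrightarrow\ \exists^k y\,\psi(x,y).
\]
Here $\psi$ is quantifier-free and need not mention both variables.
We end with a quantifier-free formula $\phi_0(x,y)$.
Let $\theta(x)$ be the conjunction of $\phi_0(x,x)$ and all the definitions.
Every structure has exactly one expansion in which the definitions hold for all $x$,
and in that expansion $\phi_0(x,y)$ has the truth value of $\phi$, whatever $x$ and $y$ are.
So the models of $\phi$ are exactly the reducts of the models of $\forall x\,\theta(x)$.
From now on we work in the vocabulary of $\theta$.

Next we view structures as graphs.
A \emph{1-type} assigns truth values to the relational atoms whose only variable is $x$.
A \emph{2-type} $\sigma$ assigns truth values to all relational atoms,
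so it restricts to a 1-type $\sigma|_x$.
Let $\Sigma$ be the set of 2-types, with $\rev{\sigma}$ obtained by interchanging $x$ and $y$.
A structure gives each element a 1-type and each ordered pair of distinct elements a 2-type,
and the 2-types form a $\Sigma$-graph.
Conversely, a $\Sigma$-graph $\lambda$ with a 1-type $\pi_u$ for each vertex $u$
arises from a structure in this way, provided that
\begin{equation}
\label{eq:fit}
\lambda(u,v)|_x=\pi_u \qquad\text{for all } u\neq v .
\end{equation}
Indeed, decide the tuples whose only entry is $u$ according to $\pi_u$.
Decide the tuples with exactly two distinct entries $u,v$ according to $\lambda(u,v)$,
or equivalently $\lambda(v,u)$.
Put no other tuples in the relations.

Let $K\geq 1$ be such that $k\leq K$ for all quantifiers $\exists^k$ in $\theta$.
A \emph{profile} is a pair $(\pi,f)$, where $\pi$ is a 1-type and
$f:\Sigma\to\{0,\ldots,K\}$ satisfies $f(\sigma)=0$ whenever $\sigma|_x\neq\pi$.
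The profile of an element $u$ of a structure consists of its 1-type and the function
$\sigma\mapsto\min(\deg_\sigma(u),K)$.

The truth value of $\theta(u)$ can be computed from the profile $(\pi,f)$ of $u$.
The atoms outside the quantifiers are decided by $\pi$.
Since $k\leq K$, the formula $\exists^k y\,\psi(u,y)$ holds if and only if
\[
\varepsilon+\sum_{\sigma\models\psi} f(\sigma)\ \geq\ k .
\]
Here $\varepsilon$ is $1$ if $\pi$ satisfies $\psi(x,x)$ and $0$ otherwise,
and $\sigma\models\psi$ is evaluated with $x\neq y$.
List the profiles $(\pi_1,f_1),\ldots,(\pi_m,f_m)$ for which this computation makes $\theta$ true.
Define
\[
D_{i,\sigma} \ := \
\begin{cases}
f_i(\sigma) & \text{if } f_i(\sigma)<K,\\
\atleast{K} & \text{if } f_i(\sigma)=K,
\end{cases}
\]
and, using Theorem~\ref{t:graphs},
\[
\preb_\phi(x)\ :=\ \exists X_1\cdots\exists X_m\
\big(\,x\geq 1\ \wedge\ x=X_1+\cdots+X_m\ \wedge\ \reg_D(\vX)\,\big).
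\]

In a model of $\forall x\,\theta(x)$, every element has one of the listed profiles.
If $N_i$ elements have the $i$th profile, then the $\Sigma$-graph of the model is
$D$-regular of size $\vN$.

Conversely, take a nonempty $D$-regular $\Sigma$-graph with classes $V_1,\ldots,V_m$,
and give the vertices of $V_i$ the 1-type $\pi_i$.
If $u\in V_i$ and $\lambda(u,v)=\sigma$, then $f_i(\sigma)=\min(\deg_\sigma(u),K)\geq 1$,
and so $\sigma|_x=\pi_i$.
Thus~(\ref{eq:fit}) holds, and we obtain a structure in which every element of $V_i$ has
profile $(\pi_i,f_i)$. This structure is a model of $\forall x\,\theta(x)$.
Hence $\preb_\phi$ defines $\Spec(\phi)$. \qed

\section{Proof of Theorem~\ref{t:graphs}}
\label{s:proof-graphs}

In Subsection~\ref{ss:average} we characterise the sizes of $D$-regular graphs by a
quadratic system. In Subsection~\ref{ss:cap} we turn this system into a Presburger formula.

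\subsection{When the degrees are right on average}
\label{ss:average}

The \emph{totals} of a $\Sigma$-graph on $V$, with respect to a partition
$V=V_1\cup\cdots\cup V_m$, are the numbers $\sum_{u\in V_i}\deg_\sigma(u)$,
indexed by $i$ and $\sigma$.

\begin{lemma}[after \cite{BM08,Bryant16}]
\label{l:balance}
For every $\Sigma$-graph on $V$ there is one with the same totals in which
$|\deg_\sigma(u)-\deg_\sigma(v)|\leq 1$ for all colours $\sigma$ and all $u,v$ in the same class.
\end{lemma}

\begin{proof}
Among the $\Sigma$-graphs on $V$ with the given totals, let $\lambda$ minimise
$\Phi=\sum_{u,\sigma}\deg_\sigma(u)^2$.
Suppose that $u$ and $v$ are in the same class and $\deg_\alpha(u)\geq\deg_\alpha(v)+2$.

Form a directed multigraph $H$, possibly with loops, whose nodes are the colours.
It has an arc $\lambda(u,w)\to\lambda(v,w)$ for each vertex $w\notin\{u,v\}$,
and one more arc $\lambda(u,v)\to\lambda(v,u)$.
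In $H$, the node $\sigma$ has out-degree $\deg_\sigma(u)$ and in-degree $\deg_\sigma(v)$.

Any one arc of $H$ can be reversed by recolouring.
For the arc of $w$, exchange $\lambda(u,w)$ with $\lambda(v,w)$, and
$\lambda(w,u)$ with $\lambda(w,v)$.
For the last arc, exchange $\lambda(u,v)$ with $\lambda(v,u)$.
The result is a $\Sigma$-graph, and the other arcs are unaffected.
The degrees of all vertices other than $u$ and $v$ stay the same, as do the sums
$\deg_\sigma(u)+\deg_\sigma(v)$. So the totals are preserved.

No arc leaves the set of nodes reachable from $\alpha$, so over this set the in-degrees add up to
at least as much as the out-degrees.
At $\alpha$ the out-degree is the larger one.
Hence some reachable node $\beta\neq\alpha$ has $\deg_\beta(v)\geq\deg_\beta(u)+1$.
Reverse the arcs of a simple path from $\alpha$ to $\beta$.
This moves one unit of $\alpha$-degree from $u$ to $v$ and one unit of $\beta$-degree from $v$
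to $u$, and changes no other degree. In terms of the old degrees, $\Phi$ decreases by
\[
2\big(\deg_\alpha(u)-\deg_\alpha(v)-1\big)+2\big(\deg_\beta(v)-\deg_\beta(u)-1\big)\ \geq\ 2,
\]
contrary to the choice of $\lambda$.
\end{proof}

Fix $\vN\in\bbN^m$. Put $p_{i,j}=N_iN_j$ for $i<j$, and $p_{i,i}=\binom{N_i}{2}$.
Take unknowns $e_{i,j,\sigma}$ ranging over $\bbN$, for $1\leq i\leq j\leq m$ and $\sigma\in\Sigma$,
and abbreviate
\[
t_{i,\sigma}\ :=\ \sum_{j\geq i}e_{i,j,\sigma}\ +\ \sum_{j\leq i}e_{j,i,\rev{\sigma}} .
\]
Consider the following conditions, the first for all $i$ and $\sigma$, the second for all $i\leq j$:
\begin{gather}
t_{i,\sigma}=dN_i \ \text{ if } D_{i,\sigma}=d,
\qquad\quad
t_{i,\sigma}\geq dN_i \ \text{ if } D_{i,\sigma}=\atleast{d};
\tag{A}\\
\sum_{\sigma\in\Sigma}e_{i,j,\sigma}\ =\ p_{i,j}.
\tag{B}
\end{gather}

\begin{lemma}
\label{l:system}
A $D$-regular $\Sigma$-graph of size $\vN$ exists if and only if
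{\rm(A)} and {\rm(B)} have a common solution.
\end{lemma}

\begin{proof}
Let $V$ be the union of disjoint classes $V_1,\ldots,V_m$ with $|V_i|=N_i$.
Order $V$ linearly, so that $V_i$ precedes $V_j$ when $i<j$.
The \emph{edge counts} of a $\Sigma$-graph $\lambda$ on $V$ are the numbers
\[
e_{i,j,\sigma}\ =\ |\{(u,v)\in V_i\times V_j\mid u<v \text{ and } \lambda(u,v)=\sigma\}| .
\]
There are $p_{i,j}$ pairs $u<v$ in $V_i\times V_j$, and a $\Sigma$-graph is specified by colouring
the pairs $u<v$ in any way at all.
So the edge counts of $\Sigma$-graphs on $V$ are exactly the solutions of~(B).
Moreover, $t_{i,\sigma}=\sum_{u\in V_i}\deg_\sigma(u)$:
among the pairs $(u,v)$ of colour $\sigma$ with $u\in V_i$,
the first sum in $t_{i,\sigma}$ counts those with $u<v$, and the second those with $v<u$.

The edge counts of a $D$-regular graph with these classes therefore satisfy (A) and~(B).
Conversely, given a solution, take any $\Sigma$-graph with these edge counts and apply
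Lemma~\ref{l:balance}. The totals are still the numbers $t_{i,\sigma}$.
Let $D_{i,\sigma}$ be $d$ or $\atleast{d}$.
If a vertex of $V_i$ had $\sigma$-degree less than $d$, then all vertices of $V_i$ would have
$\sigma$-degree at most $d$, and we would get $t_{i,\sigma}<dN_i$, against~(A).
So all these degrees are at least $d$.
If $D_{i,\sigma}=d$, they add up to $dN_i$, and so they all equal $d$.
\end{proof}

\subsection{Constructing the formula $\reg_D(\vX)$}
\label{ss:cap}

Condition (A) is linear in $\vN$ and the unknowns, so only (B) needs attention.
Let $K\geq 1$ be an upper bound on the numbers occurring in $D$, and put $L=K|\Sigma|$.
We replace (B) by
\begin{equation}
\sum_{\sigma\in\Sigma}e_{i,j,\sigma}\ =\ q_{i,j},
\qquad\text{where}\quad q_{i,j}:=\min\big(p_{i,j},\,L(N_i+N_j)\big).
\tag{B$'$}
\end{equation}
The reason this is harmless is that a colour which is frequent between two classes can only be
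subject to lower bounds there. A similar observation underlies the ``easy pairs'' of~\cite{KT15}.

\begin{lemma}
\label{l:cap}
Conditions {\rm(A)} and {\rm(B)} have a common solution if and only if
{\rm(A)} and {\rm(B$'$)} do.
\end{lemma}

\begin{proof}
We convert a solution of one system into a solution of the other, treating the pairs $i\leq j$
with $p_{i,j}\neq q_{i,j}$ one at a time.
For such a pair, put $T=K(N_i+N_j)$.
Then $p_{i,j}>q_{i,j}=|\Sigma|\,T$, and in particular $N_i,N_j\geq 1$.

In (A), the unknown $e_{i,j,\sigma}$ occurs only in the constraints on $t_{i,\sigma}$ and
$t_{j,\rev{\sigma}}$. Their right-hand sides are at most $KN_i$ and $KN_j$, hence less than $T$.
So if $e_{i,j,\sigma}\geq T$ in a solution of (A), then these constraints are inequalities,
and (A) remains true when $e_{i,j,\sigma}$ is given any other value that is at least $T$.

If $\sum_\sigma e_{i,j,\sigma}=q_{i,j}$, then some term is at least $T$,
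and we increase it until the sum is $p_{i,j}$.
In the other direction, as long as the sum exceeds $q_{i,j}$, some term exceeds $T$,
and we decrease it by one. This brings the sum from $p_{i,j}$ down to $q_{i,j}$.
The sums for the other pairs do not change.
\end{proof}

It remains to express (B$'$).
If $N_i,N_j>4L$, then $q_{i,j}=L(N_i+N_j)$, because
\[
N_iN_j\geq 2L\max(N_i,N_j)\geq L(N_i+N_j)
\qquad\text{and}\qquad
\binom{N_i}{2}\geq 2LN_i .
\]
Otherwise $N_i$ or $N_j$ is one of the constants $c\in\{0,\ldots,4L\}$, and $p_{i,j}$ is
$cN_j$, $cN_i$ or $\binom{c}{2}$.
So, writing $s$ for the term $\sum_\sigma e_{i,j,\sigma}$ and $X_i$ for $N_i$,
condition (B$'$) for $i<j$ reads
\begin{align*}
&\big(X_i>4L\ \wedge\ X_j>4L\ \wedge\ s=L(X_i+X_j)\big)\\
&\qquad\vee\ \bigvee_{c=0}^{4L}\big(X_i=c\ \wedge\ s=\min(cX_j,\,L(X_i+X_j))\big)\\
&\qquad\vee\ \bigvee_{c=0}^{4L}\big(X_j=c\ \wedge\ s=\min(cX_i,\,L(X_i+X_j))\big),
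\end{align*}
where $s=\min(a,b)$ abbreviates $(s=a\wedge a\leq b)\vee(s=b\wedge b\leq a)$.
For $i=j$, since $\binom{c}{2}\leq 2Lc$ when $c\leq 4L$, it reads
\[
\big(X_i>4L\ \wedge\ s=2LX_i\big)\ \vee\
\bigvee_{c=0}^{4L}\Big(X_i=c\ \wedge\ s=\tbinom{c}{2}\Big).
\]
Variables are multiplied only by constants here, so these are quantifier-free
Presburger formulas.
Let $\reg_D(\vX)$ be the conjunction of all of them and of (A), again with $X_i$ for $N_i$,
preceded by existential quantifiers for the $e_{i,j,\sigma}$.
It is computable from $\Sigma$ and $D$.
By Lemmas~\ref{l:system} and~\ref{l:cap}, it defines the set of sizes of
$D$-regular $\Sigma$-graphs. \qed

\section{Concluding remarks}
\label{s:conclusion}

Section~\ref{s:proof-main} shows more than Theorem~\ref{t:main} states:
the nonzero solutions of $\reg_D(\vX)$ are exactly the vectors that count the elements of each
profile in a model of $\forall x\,\theta(x)$.
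The cardinality of a unary predicate $P$ is the sum of those $X_i$ for which $\pi_i$ makes
$P(x)$ true. This gives the many-sorted form of the theorem, also due to~\cite{KT15}.

\begin{corollary}
Given a $\Ctwo$ sentence $\phi$ and unary symbols $P_1,\ldots,P_l$ of its vocabulary,
one can compute an existential Presburger formula that defines
$\{(|P_1^{\mathfrak{A}}|,\ldots,|P_l^{\mathfrak{A}}|)\mid \mathfrak{A}\models\phi\}$.
\end{corollary}

Since Presburger arithmetic is decidable, so is finite satisfiability for $\Ctwo$,
even with an additional Presburger constraint on these cardinalities.

Two later refinements of the theorem are not recovered by our argument as it stands.
We list all profiles, and over unary and binary symbols there can already be doubly exponentially
many, so we do not obtain the size bounds of~\cite{BLT26}.
Also, Lemma~\ref{l:balance} does not preserve the residues of the degrees, so it does not apply
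directly to the periodic quantifiers of~\cite{BKT24}.
It would be interesting to know whether averaging can shorten those proofs as well.

\end{document}
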